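\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\G}{\mathcal{G}}
\newcommand{\oldc}{\mathrm{old}}
\newcommand{\newc}{\mathrm{new}}
\let\eps\varepsilon
\DeclareMathOperator{\spt}{spt}

\title{Quantitative stability and rates of convergence for $\infty$-optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\infty$-cyclically monotone map between two bounded densities, one of which has bounded variation, is H\"older stable under errors in the marginals and in the monotonicity condition. Consequently, the optimal maps for $|x-y|^p$ and their entropic regularizations converge to it at a polynomial rate as $p\to\infty$. The stability exponent is of order $1/d$, and this order is optimal. For arbitrary targets we obtain an explicit modulus of continuity and show that no uniform H\"older estimate holds.
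\end{abstract}

\medskip
\noindent\textbf{MS Classification:} 49Q22, 49K40, 65K10.

\section{Introduction}

In the $\infty$-optimal transport problem one looks for a coupling of two probability measures $\mu$ and $\nu$ on $\R^d$ whose longest displacement is as short as possible. Nothing is required of the shorter displacements, so minimizers are usually plentiful. Champion, De Pascale and Juutinen \cite{CDPJ} singled out those with $\infty$-cyclically monotone support. They showed that the cluster points of the optimal plans for $|x-y|^p$, as $p\to\infty$, are of this kind, and that such plans are induced by maps when $\mu$ is absolutely continuous (see \cite{Jyl,BDPK} for other costs). These results do not say how the map responds to an error in the data. For integral costs this question has been studied at length by means of Kantorovich potentials, see for instance Berman \cite{Berman}, Delalande and M\'erigot \cite{DM}, and Wang and Wang \cite{WW}. Those estimates do not survive the limit: the H\"older exponent obtained by Mischler and Trevisan \cite{MT} for $|x-y|^p$, $p\ge2$, is $1/(6(p-1))$. A theory of potentials for supremal costs is itself still under construction, see De Pascale and Pegon \cite{DPP}.

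\smallskip

On the numerical side, besides algorithms for discrete measures \cite{BKinf,ALV}, there is the scheme of Brizzi, Carlier and De Pascale \cite{BCDP}. It raises the cost to a large power $p$, adds an entropy and runs Sinkhorn's algorithm. These authors proved $\Gamma$-convergence, showed that the cluster points are $\infty$-cyclically monotone, and estimated the error on the optimal value. Their experiments suggest that the plans converge quickly. To our knowledge, no rate has been proved for the plans, with or without entropy.

\smallskip

Our purpose is to answer both questions, for the Euclidean distance, with a single estimate. Let $\mu$ have a bounded density, let $T_\infty$ be the $\infty$-cyclically monotone map from $\mu$ to $\nu$, and let $\gamma'$ be any plan which satisfies the monotonicity condition and the marginal constraints up to an error $\delta$. If $\nu$ has a density of bounded variation, we prove that $\gamma'$ lies within $C\delta^\alpha$ of the plan induced by $T_\infty$, with $\alpha=1/(72d+85)$. We assume no regularity of $T_\infty$, no lower bound on the densities, and no convexity or connectedness of the supports. It follows that
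\[
\|T_p-T_\infty\|_{L^1(\mu)}+\int|y-T_\infty(x)|\,d\gamma_{p,1}\le C\Big(\frac{\log p}{p}\Big)^{\alpha},
\]
where $T_p$ is the optimal map for $|x-y|^p$ and $\gamma_{p,1}$ is the entropic plan of \cite{BCDP} for the cost $1+|x-y|$. The estimate also covers discretized marginals and unfinished Sinkhorn iterations. No exponent larger than $2/(d+1)$ is possible in the stability estimate. Some assumption on the target is needed too: over all targets we prove a doubly logarithmic modulus, and we show that the best modulus is no better than $(\log\frac1\delta)^{-2}$.

\smallskip

Two plans with the same source define a flow on the target, leading from the destination of $x$ in one plan to its destination in the other. For finite targets and integral costs, Bansil and Kitagawa \cite{BK} observed that this flow has no cycles and deduced a stability estimate. To rule out cycles in our setting, we use a quantitative form of the density point argument of \cite{CDPJ,Jyl,BDPK}. The main difficulty is that very short steps of the flow are invisible at precision $\delta$, and yet can add up to large cycles. We remove them by sliding the reference plan along its rays by a random amount. This preserves monotonicity exactly and, by a density bound going back to McCann \cite{McCann}, changes the target very little in total variation. Perturbing one solution in order to make a comparison strict is a familiar device for the infinity Laplacian \cite{Jensen,Bungert}.

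\smallskip

Section \ref{sec-prelim} fixes the setting. Section \ref{sec-comp} contains the estimate on the flow, from which the stability theorem is derived in Section \ref{sec-stab}. Section \ref{sec-speed} applies it to the entropic approximation. The two lower bounds are proved in Section \ref{sec-ex}.

\section{Assumptions and notations}\label{sec-prelim}

We work in dimension $d\ge2$. All measures are carried by a closed ball $B\subset\R^d$ of diameter $1$, which for compactly supported marginals is a matter of scaling. We fix probability measures $\mu,\nu$ on $B$ and always assume that
\[
\mu\le K\Leb ,
\]
where $\Leb$ is the Lebesgue measure; necessarily $K\ge1$. We say that a probability measure satisfies \eqref{R} if it has a density $f$ such that
\begin{equation}\label{R}\tag{R}
\|f(\cdot+w)-f\|_{L^1(\R^d)}\le M|w|^\beta\quad\text{for all }w\in\R^d,
\end{equation}
where $M>0$ and $\beta\in(0,1]$. For $\beta=1$ this means that $f$ has bounded variation, as is the case for the uniform measure on a set of finite perimeter. Unless otherwise stated, $C$ denotes a constant depending only on $d$ and $K$, and on $M$ and $\beta$ when \eqref{R} is assumed.

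\begin{defi}
Let $\delta\ge0$. A set $\Gamma\subset B\times B$ is $\delta$-monotone if
\[
\max_{1\le i\le k}|x_i-y_i|\le\max_{1\le i\le k}|x_i-y_{i+1}|+\delta
\]
for all $k\ge1$ and $(x_i,y_i)_{i=1}^k\subset\Gamma$, where $y_{k+1}=y_1$. A plan is $\infty$-cyclically monotone if its support is $0$-monotone.
\end{defi}

This property is preserved by taking closures and by exchanging the two variables. We endow $B\times B$ with the distance $\max\{|x-x'|,|y-y'|\}$. We denote by $W_1$ the associated Wasserstein distance, and by $\Gamma^h$ the closed $h$-neighborhood of $\Gamma$ in $B\times B$. By the triangle inequality,
\begin{equation}\label{nbhd}
\Gamma\text{ is $\delta$-monotone}\quad\Longrightarrow\quad\Gamma^h\text{ is $(\delta+4h)$-monotone}.
\end{equation}

We use two facts from \cite{CDPJ}. Between any two probability measures on $B$ there is an $\infty$-cyclically monotone plan whose longest displacement is minimal; this minimal length is denoted by $W_\infty$. If the first marginal is absolutely continuous, every $\infty$-cyclically monotone plan is induced by a map. We fix such a plan between $\mu$ and $\nu$ and write it as $\gamma_\infty=(\mathrm{id},T_\infty)_\#\mu$.

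We write $d_P(\mu,\mu')\le\delta$ when some coupling of $\mu$ and $\mu'$ gives mass at most $\delta$ to $\{|x-x'|>\delta\}$. This is the Prokhorov distance. It is bounded by $W_\infty$, by the total variation distance and by $\sqrt{W_1}$.

\begin{defi}
A probability measure $\gamma'$ on $B\times B$, with marginals $\mu'$ and $\nu'$, is a $\delta$-solution if $d_P(\mu,\mu')\le\delta$, $d_P(\nu,\nu')\le\delta$, and $\gamma'$ gives mass at least $1-\delta$ to a closed $\delta$-monotone set.
\end{defi}

\section{Comparison of two almost monotone plans}\label{sec-comp}

In this section $\Gamma$ and $\Gamma'$ are compact subsets of $B\times B$. A \emph{step} is a triple $z=(x,y,y')$ with $(x,y)\in\Gamma$ and $(x,y')\in\Gamma'$. It starts at $y$ and ends at $y'$, and we set
\[
r(z)=|x-y|,\qquad r'(z)=|x-y'|,\qquad H(z)=\max\{r(z),r'(z)\}.
\]
A \emph{path} is a finite sequence of steps, each starting where the previous one ends. We fix a nonnegative measure $\sigma$ on the set of steps, of mass at most $1$, whose $x$-marginal is at most $K\Leb$. Its \emph{imbalance} is
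\[
m=\sup_{S\text{ Borel}}\big|\sigma\{y'\in S\}-\sigma\{y\in S\}\big|.
\]

\subsection{Most steps have a gain}

\begin{defi}
Let $\kappa>0$. A step $(x,y,y')$ has forward gain $\kappa$ if $r'\le r-\kappa$, or if there is $(u,v)\in\Gamma$ such that
\[
\max\{|x-v|,|u-y'|\}\le\max\{H,|u-v|\}-\kappa .
\]
Backward gain is defined by exchanging $(\Gamma,y,r)$ and $(\Gamma',y',r')$. A step has gain $\kappa$ if it has both forward and backward gain $\kappa$.
\end{defi}

The steps with gain $\kappa$ form a compact set, which decreases as $\kappa$ increases.

\begin{lem}\label{lem:gain}
For $\kappa>0$ and $\eta\in(0,1]$, the steps with $|y-y'|\ge\eta$ which do not have gain $\kappa$ form a set of $\sigma$-measure at most $C\kappa\eta^{-4}$.
\end{lem}

\begin{proof}
We start with two observations. First, let $e$ be a unit vector, $a>0$ and $b\in(0,1]$. If a Borel set $F$ of steps contains no two steps whose first components differ by $\ell e$ with $a\le\ell\le b$, then
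\begin{equation}\label{thin}
\sigma(F)\le 2Ka/b .
\end{equation}
Indeed, by inner regularity we may take $F$ compact. Every line parallel to $e$ meets $B$ in a set covered by at most $2/b$ segments of length $b$. The $x$-projection of $F$ meets each segment in a set of diameter at most $a$, and Fubini's theorem gives \eqref{thin}. Second, for $w\ne0$ and $\xi>0$,
\begin{equation}\label{descent}
\langle e,w\rangle\ge\xi|w|\ \text{ and }\ 0\le\ell\le\xi|w|\quad\Longrightarrow\quad|w-\ell e|\le|w|-\xi\ell/2 ,
\end{equation}
because $|w-\ell e|^2\le|w|^2-\xi\ell|w|$.

We may assume $\kappa\le\eta/4$, the statement being trivial otherwise. By symmetry it is enough to estimate the set $E$ of steps with $|y-y'|\ge\eta$ and without forward gain $\kappa$. On $E$ we have $r'>r-\eta/2$, so that $E=E_1\cup E_2$, where $r'\ge r+\eta/2$ on $E_1$ and $|r-r'|<\eta/2$ on $E_2$.

\smallskip
\emph{The set $E_1$.} Split $E_1$ into at most $C/\eta$ classes such that, in each class, $r$ varies by at most $\eta/8$ and one unit vector $e$ satisfies $\langle e,y'-x\rangle\ge r'/2$. Suppose that $(x,y,y')$ and $(u,v,v')$ lie in the same class, with $u=x+\ell e$ and $4\kappa\le\ell\le\eta/8$. With $r,r'$ referring to the first step, \eqref{descent} gives $|u-y'|\le r'-\kappa$. Moreover
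\[
|x-v|\le\ell+|u-v|\le r+\eta/4\le r'-\kappa .
\]
The first step would then have forward gain $\kappa$. Hence \eqref{thin} applies to each class, and $\sigma(E_1)\le C\kappa\eta^{-2}$.

\smallskip
\emph{The set $E_2$.} Here $r+r'\ge\eta$, so $r,r'\ge\eta/4$. Set $n=(y-x)/r$ and $n'=(y'-x)/r'$. From $\eta\le|y-y'|\le|r-r'|+|n-n'|$ we get $|n-n'|\ge\eta/2$. A uniformly distributed unit vector $e$ satisfies $\langle e,n\rangle<0<\langle e,n'\rangle$ with probability equal to the angle between $n$ and $n'$ divided by $2\pi$, which is at least $\eta/(4\pi)$. Each of the events $|\langle e,n\rangle|<\xi$ and $|\langle e,n'\rangle|<\xi$ has probability at most $C\xi$. So, for $\xi=c_d\eta$ with $c_d\in(0,1)$ small, the conditions
\begin{equation}\label{wedge}
\langle e,n\rangle\le-\xi,\qquad\langle e,n'\rangle\ge\xi
\end{equation}
hold with probability at least $\eta/(8\pi)$.

For fixed $e$, let $E_2(e)$ be the set of steps of $E_2$ satisfying \eqref{wedge}. Suppose that $(x,y,y')$ and $(u,v,v')$ belong to $E_2(e)$, with $u=x+\ell e$ and $2\kappa/\xi\le\ell\le\xi\eta/4$. Applying \eqref{descent} to $w=y'-x$ and to $w=u-v$ gives
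\[
|u-y'|\le|x-y'|-\kappa,\qquad|x-v|\le|u-v|-\kappa ,
\]
which is again a forward gain. By \eqref{thin}, $\sigma(E_2(e))\le C\kappa\eta^{-3}$. Averaging over $e$ yields $\sigma(E_2)\le C\kappa\eta^{-4}$.
\end{proof}

\subsection{Paths with gains do not return}

A \emph{$\Gamma$-chain} from $y$ to $y'$ is a sequence $(u_1,v_1),\dots,(u_k,v_k)$ in $\Gamma$ with $v_1=y$, together with the end point $v_{k+1}=y'$. Its old and new costs are
\[
\oldc=\max_i|u_i-v_i|,\qquad\newc=\max_i|u_i-v_{i+1}| .
\]
When chains are concatenated, each cost is the maximum of the costs of the pieces. Moving the end point by $h$ changes the new cost by at most $h$. The set $\Gamma$ is $\delta$-monotone exactly when $\oldc\le\newc+\delta$ for all closed chains, that is, chains with $y'=y$.

A step $(x,y,y')$ with gain $\kappa$ provides a $\Gamma$-chain from $y$ to $y'$, namely $(x,y)$ alone or followed by $(u,v)$, and likewise a $\Gamma'$-chain from $y'$ to $y$. Their old costs are at least $r$ and $r'$ respectively, and each of them satisfies
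\begin{equation}\label{chain}
\newc\le\max\{H,\oldc\}-\kappa .
\end{equation}

\begin{lem}\label{lem:return}
Let $\Gamma,\Gamma'$ be $\delta$-monotone, and let $0<4\delta\le\kappa\le\theta/4$. There is no path $z_0,\dots,z_{k+1}$, $k\ge0$, with the following properties:
\begin{enumerate}
\item $z_0$ and $z_{k+1}$ have gain $\kappa$, and $H(z_0)\ge\theta/2$;
\item each of $y$, $y'$, $r$, $r'$ differs by at most $\kappa/4$ between $z_0$ and $z_{k+1}$;
\item each of $z_1,\dots,z_k$ has gain $2\delta$ or satisfies $H\le\theta/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $z_i=(x_i,y_i,y_i')$ is such a path. To $z_0$ and $z_{k+1}$ we attach the two chains given by the gain $\kappa$, and to each intermediate step with gain $2\delta$ the two chains given by that gain. To the remaining steps we attach the one-term chains $(x_i,y_i)$ and $(x_i,y_i')$, whose new costs are at most $\theta/4$.

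Concatenate the $\Gamma$-chains of $z_1,\dots,z_{k+1}$. The result leads from $y_0'$ to $y_{k+1}'$, and we close it by moving its end point to $y_0'$. Concatenate the $\Gamma'$-chains of $z_k,\dots,z_0$. The result leads from $y_{k+1}$ to $y_0$, and we close it by moving its end point to $y_{k+1}$. Let $t$ be the larger of the old costs of these two closed chains.

We have $H(z_i)\le t$ for $1\le i\le k$, as well as $r(z_{k+1})\le t$ and $r'(z_0)\le t$. By property 2, both $H(z_0)$ and $H(z_{k+1})$ are at most $t+\kappa/4$. In particular $t\ge\theta/2-\kappa/4$. We now bound the new cost of each piece.
\begin{itemize}
\item For an intermediate step with gain $2\delta$, it is at most $t-2\delta$ by \eqref{chain}.
\item For the other intermediate steps, it is at most $\theta/4\le t-\theta/4+\kappa/4\le t-2\delta$.
\item For the two pieces whose end point was moved, it is at most $(t+\kappa/4)-\kappa+\kappa/4\le t-2\delta$.
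\end{itemize}
Thus both closed chains have new cost at most $t-2\delta$, while one of them has old cost $t$. This contradicts $\delta$-monotonicity.
\end{proof}

\subsection{An estimate on the flow}

\begin{lem}\label{lem:flux}
Let $P$ and $\G$ be compact sets of steps. If there is no path $z_0,\dots,z_{k+1}$, $k\ge0$, with $z_0,z_{k+1}\in P$ and $z_1,\dots,z_k\in\G$, then $\sigma(P)\le m+\sigma(\G^c)$.
\end{lem}

\begin{proof}
Let $S$ be the set of end points of the paths $z_0,\dots,z_k$, $k\ge0$, with $z_0\in P$ and $z_1,\dots,z_k\in\G$. It is a countable union of compact sets. Every step of $P$ ends in $S$ and, by assumption, starts outside $S$. Every step of $\G$ which starts in $S$ also ends in $S$. Therefore
\[
\sigma(P)\le\sigma\{y\notin S,\ y'\in S\}\le m+\sigma\{y\in S,\ y'\notin S\}\le m+\sigma(\G^c).\qedhere
\]
\end{proof}

From now on we set $N=8d+8$.

\begin{prop}\label{prop:key}
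Let $\Gamma,\Gamma'$ be $\delta$-monotone, with $\delta>0$. For all $\eta\in(0,1]$ and $\theta\in(0,1/2]$,
\begin{equation}\label{key}
\int|y-y'|\,d\sigma\le C\theta+C\theta^{-N}\big(m+\tau+\delta\eta^{-4}\big),
\end{equation}
where $\tau=\sigma\{|y-y'|<\eta,\ H>\theta/4\}$.
\end{prop}

\begin{proof}
Set $\kappa=\theta^4\le\theta/4$. If $4\delta>\kappa$, then $\theta^{-N}\delta\eta^{-4}\ge1/4$ and there is nothing to prove, so assume $4\delta\le\kappa$. Let $L$ be the compact set of steps with gain $\kappa$ and $|y-y'|\ge\theta$. By Lemma \ref{lem:gain},
\[
\int_{L^c}|y-y'|\,d\sigma\le\theta+\int_\theta^1C\kappa\lambda^{-4}\,d\lambda\le C\theta .
\]
Let $\G$ be the compact set of steps which have gain $2\delta$ or satisfy $H\le\theta/4$. The same lemma gives $\sigma(\G^c)\le\tau+C\delta\eta^{-4}$.

Cover $L$ by at most $C\kappa^{-2d-2}=C\theta^{-N}$ compact subsets $P$, on each of which $y$, $y'$, $r$ and $r'$ vary by at most $\kappa/4$. Since $H\ge\theta/2$ on $L$, Lemma \ref{lem:return} shows that Lemma \ref{lem:flux} applies to each $P$. Summing, we get $\sigma(L)\le C\theta^{-N}(m+\sigma(\G^c))$, and \eqref{key} follows.
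\end{proof}

\section{Quantitative stability}\label{sec-stab}

The main result of the paper is the following.

\begin{thm}\label{th:stab}
Under the assumptions of Section \ref{sec-prelim}, set $\alpha=\beta/(72d+85)$. Every $\delta$-solution $\gamma'$, $\delta>0$, satisfies
\[
W_1(\gamma',\gamma_\infty)\le\Omega(\delta)\qquad\text{and, if }\mu'=\mu,\qquad\int|y-T_\infty(x)|\,d\gamma'\le\Omega(\delta),
\]
where one can take
\begin{enumerate}
\item $\Omega(\delta)=C\delta^\alpha$ if $\nu$ satisfies \eqref{R};
\item $\Omega(\delta)=C\delta^{\alpha/5}$ if $\mu$ satisfies \eqref{R} and $\nu\le K\Leb$;
\item $\Omega(\delta)=Cn^2\theta^{-4}\delta$ if $\nu$ is carried by $n$ points at mutual distances at least $\theta\in(0,1]$;
\item $\Omega(\delta)=C\big(\log\log(20+1/\delta)\big)^{-1/(8d+9)}$ for every $\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\delta$ is small. By the gluing lemma there are random variables $X,Y,X',Y',Z$ such that $(X,Y)$ has law $\gamma_\infty$, $(X',Y')$ has law $\gamma'$, $Z$ has law $\nu$, and
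\[
\PP(|X-X'|>\delta)\le\delta,\qquad\PP(|Y'-Z|>\delta)\le\delta .
\]
If $\mu'=\mu$ we take $X'=X$. Since $\EE|X-X'|\le2\delta$ and $\EE|Y'-Z|\le2\delta$, it is enough to bound $\EE|Y-Z|$.

Let $\Gamma=\spt\gamma_\infty$, and let $\Gamma'$ be the closed $\delta$-neighborhood of the $\delta$-monotone set associated with $\gamma'$. By \eqref{nbhd}, $\Gamma'$ is $5\delta$-monotone. The event $G=\{(X,Z)\in\Gamma'\}$ satisfies $\PP(G^c)\le3\delta$. We begin with case 4, which is used in the proof of case 1.

\smallskip
\emph{Case 4.} The idea is to find a scale at which almost all steps are either long or negligible. Let $J$ be the largest integer with $J^{-6^J}\ge\delta$, so that $J\ge C^{-1}\log\log(1/\delta)$. Put $\eta_j=J^{-6^j}$. The $J$ intervals $[\eta_{j+1},\eta_j)$, $0\le j<J$, are disjoint. Hence one of the numbers $\eta=\eta_j$ satisfies
\[
\PP(\eta^6\le|Y-Z|<\eta)\le1/J,\qquad\eta\le1/J,\qquad\delta\le\eta^6 .
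\]
Consider a randomly translated grid of cubes of diameter $h=\eta^5$. It separates two points at distance less than $\eta^6$ with probability at most $d\eta$. We can therefore fix the grid so that the event ``$|Y-Z|<\eta^6$ and $Y,Z$ lie in different cubes'' has probability at most $d\eta$. Choose a point of $B$ in each cube meeting $B$, and let $q(y)$ be the point chosen in the cube of $y$.

Let $\sigma$ be the law of $(X,q(Y),q(Z))$ restricted to $G\cap\{q(Y)\ne q(Z)\}$. It is carried by steps for the sets $\Gamma^h$ and $(\Gamma')^h$, which are $9h$-monotone. The variables $q(Y)$ and $q(Z)$ have the same law, and discarding the event where they coincide creates no imbalance. Hence $m\le3\delta$. Since $2h\le\eta/2$, we also have $\sigma\{|y-y'|<\eta/2\}\le1/J+d\eta$. Proposition \ref{prop:key}, with $9h$ and $\eta/2$ in place of $\delta$ and $\eta$, gives
\[
\EE|Y-Z|\le2h+3\delta+\int|y-y'|\,d\sigma\le C\theta+C\theta^{-N}/J .
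\]
We conclude by taking $\theta=J^{-1/(N+1)}$.

\smallskip
\emph{Case 1.} For $s\in(0,1/2]$ set
\[
Y_s=Y+s(X-Y),\qquad\Gamma_s=\{(x,\,y+s(x-y)):(x,y)\in\Gamma\}.
\]
The set $\Gamma_s$ is $0$-monotone. Indeed, take $(x_i,y_i)_{i=1}^k\subset\Gamma$, and put $v_i=y_i+s(x_i-y_i)$ and $t=\max_i|x_i-y_i|$. Then
\[
\max_i|x_i-v_{i+1}|\ge\max_i|x_i-y_{i+1}|-st\ge(1-s)t=\max_i|x_i-v_i| .
\]
Let $\sigma_s$ be the law of $(X,Y_s,Z)$ restricted to $G$. It is carried by steps for $\Gamma_s$ and $\Gamma'$. By Lemma \ref{lem:slide} below, whose proof uses only case 4, its imbalance is at most $Cs^\beta+3\delta$.

Let $\theta,s_0\le1/2$ and $\eta\le\theta/8$, and let $\tau_s$ be the quantity $\tau$ of Proposition \ref{prop:key} for $\sigma_s$. If $|Y_s-Z|<\eta$ and $\max\{|X-Y_s|,|X-Z|\}>\theta/4$, then
\[
|X-Y|\ge|X-Y_s|\ge\theta/8\qquad\text{and}\qquad\big|(1-s)|X-Y|-|X-Z|\big|<\eta .
\]
For given $X,Y,Z$, this confines $s$ to an interval of length at most $16\eta/\theta$. By Fubini's theorem, some $s\in(0,s_0)$ satisfies $\tau_s\le16\eta/(\theta s_0)$. For this $s$, Proposition \ref{prop:key} gives
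\[
\EE|Y-Z|\le s_0+3\delta+C\theta+C\theta^{-N}\Big(s_0^\beta+\frac{\eta}{\theta s_0}+\frac{\delta}{\eta^4}\Big).
\]
Note that $\alpha=\beta/(9N+13)$, and choose
\[
\theta=\delta^\alpha,\qquad s_0=\theta^{(N+1)/\beta},\qquad\eta=\theta^{N+2}s_0 .
\]
The first two terms in the parentheses equal $\theta^{N+1}$. The third equals $\theta^{(5N+9)/\beta-4N-8}$, which is at most $\theta^{N+1}$. Thus $\EE|Y-Z|\le C\delta^\alpha$.

\smallskip
\emph{Case 2.} Case 1, applied with the two variables exchanged, gives $W_1(\gamma',\gamma_\infty)\le C\delta^\alpha$. The law of $(X,Z)$ is then also within $C\delta^\alpha$ of $\gamma_\infty$, so that $\PP((X,Z)\notin\Gamma^h)\le C\delta^\alpha/h$ for every $h>0$.

Let $\sigma$ be the law of $(X,Y,Z)$ restricted to $\{(X,Z)\in\Gamma^h\}$, and consider steps for the pair of sets $(\Gamma^h,\Gamma^h)$. No step has gain $5h$. Otherwise, by \eqref{chain}, its two chains would concatenate into a closed $\Gamma^h$-chain with $\newc\le\oldc-5h$, whereas $\Gamma^h$ is $4h$-monotone. Lemma \ref{lem:gain} therefore gives
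\[
\EE|Y-Z|\le\frac{C\delta^\alpha}{h}+\int_0^1\min\{1,Ch\lambda^{-4}\}\,d\lambda\le\frac{C\delta^\alpha}{h}+Ch^{1/4},
\]
and we take $h=\delta^{4\alpha/5}$.

\smallskip
\emph{Case 3.} We may assume that $\kappa:=20\delta\le\theta/4$. Let $\sigma$ be the law of $(X,Y,Z)$ restricted to $G\cap\{Y\ne Z\}$, so that $m\le3\delta$. Let $\G$ be the set of steps with gain $\kappa$. By Lemma \ref{lem:gain}, $\sigma(\G^c)\le C\delta\theta^{-4}$.

Given two distinct atoms of $\nu$, let $P$ be the set of steps of $\G$ leading from the first to the second. If $z_0,\dots,z_{k+1}$ were a path in $\G$ with $z_0,z_{k+1}\in P$, then $z_0,z_1,\dots,z_k,z_0$ would be a path too. This is excluded by Lemma \ref{lem:return}, applied with $5\delta$ in place of $\delta$. Hence Lemma \ref{lem:flux} gives $\sigma(P)\le C\delta\theta^{-4}$. Summing over the pairs of atoms, we obtain $\PP(Y\ne Z)\le Cn^2\theta^{-4}\delta$.
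\end{proof}

\begin{rem}
Every $\infty$-cyclically monotone plan between $\mu'$ and $\nu'$ is a $\delta$-solution for $\delta\ge\max\{d_P(\mu,\mu'),d_P(\nu,\nu')\}$. So in case 1, the map $T_\infty'$ from $\mu$ to an arbitrary $\nu'$ satisfies
\[
\|T_\infty'-T_\infty\|_{L^1(\mu)}\le C\,d_P(\nu,\nu')^\alpha\le C\,W_1(\nu,\nu')^{\alpha/2}.
\]
Letting $\delta\to0$ in case 4 shows in passing that $\gamma_\infty$ is unique, as was proved for atomic targets in \cite{CDPJ,Jyl,BDPK}.
\end{rem}

It remains to show that sliding along the rays hardly changes the target.

\begin{lem}\label{lem:slide}
Assume that $\nu$ satisfies \eqref{R}. For $s\in(0,1/2]$, let $\nu_s$ be the image of $\gamma_\infty$ under $\Phi(x,y)=y+s(x-y)$. Then $|\nu_s(A)-\nu(A)|\le Cs^\beta$ for every Borel set $A$.
\end{lem}

\begin{proof}
The map $\Phi$ is injective on every $0$-monotone set. Indeed, let $(x,y)$ and $(\bar x,\bar y)$ be two points of such a set with the same image, and assume $r=|x-y|\ge\bar r=|\bar x-\bar y|$. The triangle inequality through the common image gives
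\[
|x-\bar y|\le(1-s)r+s\bar r\le r,\qquad|\bar x-y|\le(1-s)\bar r+sr\le r .
\]
By monotonicity, one of these two strings consists of equalities. Hence $\bar r=r$ and, by the equality case of the triangle inequality, $x-y=\bar x-\bar y$. So the two points coincide.

Let $\mu_n$ be finitely supported with $d_P(\mu_n,\mu)\to0$, and let $\gamma_n$ be an $\infty$-cyclically monotone plan between $\mu_n$ and $\nu$. By case 4 of Theorem \ref{th:stab}, $\gamma_n$ converges weakly to $\gamma_\infty$. Let $f$ be the density of $\nu$, let $g(y)$ be the mean of $f$ on the ball $B(y,s)$, and let $g^*(v)=\max_{|y-v|\le s}g(y)$. By \eqref{R}, $\|f-g\|_{L^1}\le Ms^\beta$. Moreover $g^*\le f+e$, where
\[
e(v)=\frac1{\Leb(B(0,s))}\int_{B(0,2s)}|f(v+w)-f(v)|\,dw,\qquad\|e\|_{L^1}\le2^{d+1}Ms^\beta .
\]

Multiply $\gamma_n$ by $\min\{1,g(y)/f(y)\}$. The resulting measure $\tilde\gamma_n\le\gamma_n$ has mass at least $1-Ms^\beta$, and its second marginal has density at most $g$. For each atom $x$ of $\mu_n$, the map $\Phi(x,\cdot)$ is a homothety of ratio $1-s$ which moves the points of $B$ by at most $s$. So the image under $\Phi$ of the part of $\tilde\gamma_n$ lying over $x$ has density at most $(1-s)^{-d}g^*$. By injectivity, the images coming from different atoms are carried by disjoint sets. Thus $\Phi_\#\tilde\gamma_n\le(1-s)^{-d}g^*\Leb$, and
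\[
\Phi_\#\gamma_n(A)\le(1-s)^{-d}\big(\nu(A)+2^{d+1}Ms^\beta\big)+Ms^\beta\le\nu(A)+Cs^\beta .
\]
Letting $n\to\infty$ gives $\nu_s(A)\le\nu(A)+Cs^\beta$ for open sets $A$, and then for Borel sets by outer regularity. Passing to complements gives the other inequality.
\end{proof}

\section{Speed of convergence of the entropic approximation}\label{sec-speed}

Let $c(x,y)=a+|x-y|$ with $a\ge0$. In this section, constants may also depend on $a$. For $p\ge2$ and $\eps>0$, the approximation of \cite{BCDP} is the minimizer $\gamma_{p,\eps}$, among the plans between $\mu$ and $\nu$, of
\[
J_{p,\eps}(\gamma)=\Big(\int c^p\,d\gamma+\eps\int\log\frac{d\gamma}{d(\mu\otimes\nu)}\,d\gamma\Big)^{1/p},
\]
where $J_{p,\eps}(\gamma)=+\infty$ unless $\gamma\ll\mu\otimes\nu$. For $\eps=0$ we denote by $\gamma_{p,0}$ an optimal plan for $c^p$.

\begin{defi}
For $\eps>0$, a $(p,\eps)$-Gibbs plan is a probability measure on $B\times B$ of the form
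\[
\exp\Big(\frac{\varphi(x)+\psi(y)-c(x,y)^p}{\eps}\Big)\,\mu_0\otimes\nu_0,
\]
where $\varphi,\psi$ are real Borel functions and $\mu_0,\nu_0$ are probability measures on $B$. A $(p,0)$-Gibbs plan is a plan which is optimal for $c^p$ between its own marginals.
\end{defi}

The minimizer $\gamma_{p,\eps}$ is a Gibbs plan (see \cite{Nutz}), and so is every iterate of Sinkhorn's algorithm. The next lemma rests on the cycle inequality of Bernton, Ghosal and Nutz \cite[Lemma 3.1]{BGN}, which was already used in \cite{BCDP}.

\begin{lem}\label{lem:gibbs}
Every $(p,\eps)$-Gibbs plan $\gamma'$ gives mass at least $1-1/p$ to a closed $\delta$-monotone set, with
\[
\delta=C\,\frac{\log p}{p}+\omega,\qquad\omega=(\eps^{1/p}-a)_+ .
\]
\end{lem}

\begin{proof}
Partition $B$ into $n\le Cp^d$ nonempty Borel cells of diameter at most $h=1/p$, and choose a representative point in each. Call a product of two cells heavy if its $\gamma'$-measure is at least $1/(pn^2)$. The union $\Gamma'$ of the heavy products has measure at least $1-1/p$. Set
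\[
\Lambda=n+1+n\log(pn^2),\qquad\lambda=\frac{(a+1)\log\Lambda}{p}\le C\frac{\log p}{p}.
\]
We show that $\Gamma'$, hence its closure, is $\delta$-monotone for $\delta=8h+\omega+\lambda$.

If not, passing to representatives gives heavy products $Q_i\times Q_i'$, $1\le i\le k$, whose representatives $(\bar x_i,\bar y_i)$ satisfy
\[
|\bar x_1-\bar y_1|>\max_i|\bar x_i-\bar y_{i+1}|+\delta-4h .
\]
Take $k$ minimal. The $\bar y_i$ are then distinct: a repetition would split the cycle into two shorter cycles, and the one containing the first pair would satisfy the same inequality. Hence $k\le n$.

Put $t=|\bar x_1-\bar y_1|-2h$. For every choice of $(x_i,y_i)\in Q_i\times Q_i'$ we have $|x_1-y_1|\ge t$ and $|x_i-y_{i+1}|\le t-\omega-\lambda$. In particular $t\ge\omega+\lambda$. The number $b=a+t-\lambda$ therefore satisfies
\[
b\ge\eps^{1/p},\qquad c(x_i,y_{i+1})\le b,\qquad b+\lambda\le c(x_1,y_1)\le a+1 .
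\]
It follows that $b\le(b+\lambda)e^{-\lambda/(a+1)}$, that is, $(b+\lambda)^p\ge\Lambda b^p$. Consequently
\[
\sum_ic(x_i,y_i)^p-\sum_ic(x_i,y_{i+1})^p\ge\Delta:=(b+\lambda)^p-nb^p,
\]
where $\Delta>0$ and $\Delta\ge(\Lambda-n)\eps$.

If $\eps=0$, choosing the points in $\spt\gamma'$ contradicts the $c^p$-cyclical monotonicity of this support. If $\eps>0$, the potentials $\varphi$ and $\psi$ cancel along the cycle, and integration over the cells gives
\[
(pn^2)^{-n}\le\prod_i\gamma'(Q_i\times Q_i')\le e^{-\Delta/\eps}\prod_i\gamma'(Q_i\times Q_{i+1}')\le e^{-1}(pn^2)^{-n},
\]
which is absurd.
\end{proof}

\begin{thm}\label{th:rate}
Let $\Omega$ be any of the moduli of Theorem \ref{th:stab} that applies to $\mu$ and $\nu$. Let $\gamma'$ be a $(p,\eps)$-Gibbs plan whose marginals are within Prokhorov distance $\zeta$ of $\mu$ and $\nu$. Then
\[
W_1(\gamma',\gamma_\infty)\le\Omega\Big(C\frac{\log p}{p}+(\eps^{1/p}-a)_++\zeta\Big).
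\]
Moreover, whenever $0\le\eps\le p\,a^p$,
\[
\int|y-T_\infty(x)|\,d\gamma_{p,\eps}\le\Omega\Big(C\frac{\log p}{p}\Big).
\]
The last bound is $C(\log p/p)^\alpha$ if $\nu$ satisfies \eqref{R}, and it is $O(\log p/p)$ if $\nu$ is finitely supported.
\end{thm}

\begin{proof}
By Lemma \ref{lem:gibbs}, $\gamma'$ is a $\delta$-solution with $\delta=C\log p/p+(\eps^{1/p}-a)_++\zeta$, so Theorem \ref{th:stab} applies. For $\gamma_{p,\eps}$ we have $\zeta=0$, and $\eps\le pa^p$ implies $(\eps^{1/p}-a)_+\le a(p^{1/p}-1)\le C\log p/p$.
\end{proof}

The choices $a=\eps=0$ and $a=\eps=1$ give the estimate announced in the introduction.

\begin{rem}
Theorem \ref{th:rate} provides a stopping rule. Let $\nu$ satisfy \eqref{R} and take $a=\eps=1$. Discretize both marginals on cells of diameter $h$, and stop Sinkhorn's algorithm when the $\ell^1$ error on the marginals is below $\zeta$. Whatever the initialization or the schedule for the regularization parameter (see for instance \cite{CCLPR}), the output $\gamma'$ satisfies
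\[
W_1(\gamma',\gamma_\infty)\le C\Big(\frac{\log p}{p}+h+\zeta\Big)^\alpha .
\]
Thus $h$ and $\zeta$ need only be of order $1/p$, although the values of $c^p$ range over an interval of length exponential in $p$.
\end{rem}

\begin{rem}
Let $\gamma_n$ be an $\infty$-cyclically monotone plan between the empirical measures of $n$ independent samples from $\mu$ and from $\nu$. For $d\ge3$, these measures are within $Cn^{-1/d}$ of $\mu$ and $\nu$ in expected $W_1$ distance \cite{FG}. If $\nu$ satisfies \eqref{R}, then Theorem \ref{th:stab} and Jensen's inequality give $\EE\,W_1(\gamma_n,\gamma_\infty)\le Cn^{-\alpha/(2d)}$.
\end{rem}

\section{Lower bounds}\label{sec-ex}

\subsection{The exponent depends on the dimension}

\begin{prop}
There are $K,M,c_0>0$, depending only on $d$, with the following property. For arbitrarily small $\delta$, there are a measure $\mu=\nu\le K\Leb$ satisfying \eqref{R} with $\beta=1$, and a $\delta$-solution $\gamma'$ with first marginal $\mu$, such that
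\[
\int|y-T_\infty(x)|\,d\gamma'\ge c_0\,\delta^{2/(d+1)}.
\]
\end{prop}

\begin{proof}
Fix two disjoint closed cubes $D_0,D_1$ in the interior of $B$, and let $r$ be small. Take a Hamiltonian path in the grid graph $D_1\cap2r\mathbb{Z}^d$ and add the midpoints of its edges. This gives points $z_1,\dots,z_n$, with $n$ comparable to $r^{-d}$, such that $|z_i-z_{i+1}|=r$ and $|z_i-z_j|\ge\sqrt2\,r$ for $|i-j|\ge2$. Let $B_i=B(z_i,r/10)$. Let $\mu=\nu$ and $\nu'$ have the densities
\[
k\mathbf 1_{D_0}+r\sum_{i=1}^{n-1}\mathbf 1_{B_i}\qquad\text{and}\qquad k\mathbf 1_{D_0}+r\sum_{i=2}^{n}\mathbf 1_{B_i}
\]
respectively, where $k$ is the normalizing constant. These densities and their total variations are bounded independently of $r$. The number $\delta=r\Leb(B_1)$ is comparable to $r^{d+1}$, and $d_P(\nu,\nu')\le\delta$. The map $T_\infty$ is the identity.

Translating each ball onto the next shows that $W_\infty(\mu,\nu')\le r$. Let $\gamma'$ be an $\infty$-cyclically monotone minimizer between $\mu$ and $\nu'$. It is a $\delta$-solution, and it moves no point by more than $r$. So mass leaving a ball can only go to a neighboring one. For $i<n$ the set $B_1\cup\dots\cup B_i$ has $\mu$-measure $i\delta$ and $\nu'$-measure $(i-1)\delta$. Hence a mass at least $\delta$ goes from $B_i$ to $B_{i+1}$, and
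\[
\int|y-x|\,d\gamma'\ge\tfrac45\,r\,(n-1)\,\delta .
\]
The right-hand side is comparable to $r^2$, that is, to $\delta^{2/(d+1)}$.
\end{proof}

\subsection{No H\"older estimate for general targets}

In the next example, two parts of the source fill two rows of atoms whose distance from each other doubles at each stage. A discrepancy created where the rows are close is handed down unchanged to the place where they are far apart.

\begin{prop}
There are a measure $\mu$, uniform on the union of two balls, and $c_0>0$ with the following property. For every $k\ge1$ there are finitely supported measures $\nu,\nu'$ whose $\infty$-cyclically monotone maps from $\mu$ satisfy
\[
W_\infty(\nu,\nu')\le2^{-k}\qquad\text{and}\qquad\|T_\infty-T_\infty'\|_{L^1(\mu)}\ge c_0\,k^{-2}.
\]
\end{prop}

\begin{proof}
We carry out the construction in a fixed large ball; a homothety then brings it into $B$. Let $\mu$ be uniform on $U^+\cup U^-$, where $U^\pm=B(\pm e_1+e_2,\varrho)$. Set $w=1/(2k+6)$, $\ell=c_1/k$ and $\ell_j=2^{j-k}\ell$, where $\varrho$ and $c_1$ are small constants independent of $k$. The atoms are
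\[
A_j^\pm=\ell_j\big(\pm\tfrac34e_1-e_2\big)\quad(0\le j\le k),\qquad A_{k+1}^+=A_{k+1}^-=Z=-\tfrac14\ell_{k+1}e_2 .
\]
For $x\in U^\pm$, a Taylor expansion gives
\begin{align*}
\sqrt2\,\big(|x-A_j^\pm|-|x|\big)&=\big(\tfrac14+o(1)\big)\ell_j&&(j\le k+1),\\
\sqrt2\,\big(|x-A_j^\mp|-|x|\big)&=\big(\tfrac74+o(1)\big)\ell_j&&(j\le k),
\end{align*}
where $o(1)\to0$ as $\varrho,c_1\to0$, uniformly in $x$, $j$ and $k$. Write $j^*=\min\{j+2,k+1\}$. For $\varrho$ and $c_1$ small, $x\in U^\pm$ and $0\le j\le k$, we obtain
\begin{equation}\label{pref}
|x-A_j^\pm|<|x-A_{j+1}^\pm|,\qquad|x-A_{j^*}^\pm|<|x-A_j^\mp| .
\end{equation}

For $0\le j\le k$ let $m_j^+=(j+2)w$ and $m_j^-=(j+1)w$, which belong to $(0,1/2)$. Define $\lambda_j^\pm>0$ by
\[
\mu\{x\in U^\pm:|x-A_{j+1}^\pm|>\lambda_j^\pm\}=m_j^\pm,
\]
and set $\lambda_{k+1}^\pm=0$. Let $R(m)$ be defined by $\mu\{x\in U^\pm:|x|>R(m)\}=m$. All atoms lie in $B(0,2\ell)$, so $|\lambda_j^\pm-R(m_j^\pm)|\le2\ell$. Since $\mu$ has a bounded density, $R(m)-R(m+w)\ge c_2w$ for some $c_2>0$ depending only on $\varrho$ and $d$. We decrease $c_1$ so that $4\ell<c_2w$ for all $k$. A larger mass then corresponds to a strictly smaller threshold, and for $0\le j\le k$,
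\begin{equation}\label{thr}
\lambda_{j+1}^\pm<\lambda_j^\pm,\qquad\lambda_{j^*}^\pm<\lambda_j^\mp .
\end{equation}

Put $\lambda(A_j^\pm)=\lambda_j^\pm$, and let $T(x)$ be an atom $A$ minimizing $\max\{|x-A|,\lambda(A)\}$. Let $x\in U^\pm$. By the second inequalities in \eqref{pref} and \eqref{thr}, no $A_j^\mp$ with $j\le k$ is a minimizer. By the first inequalities, all minimizers have index at most $j$ if $|x-A_{j+1}^\pm|>\lambda_j^\pm$, and all have index larger than $j$ if $|x-A_{j+1}^\pm|<\lambda_j^\pm$. So the minimizer is unique outside finitely many spheres, and $T$ sends a mass $m_j^\pm$ of $U^\pm$ to $\{A_0^\pm,\dots,A_j^\pm\}$. The measure $\nu=T_\#\mu$ thus gives mass $2w$ to $A_0^+$, mass $w$ to every other $A_j^\pm$ with $j\le k$, and the rest to $Z$.

Take finitely many points $x_i$ at which the minimizer is unique. For large $p$, each $T(x_i)$ also minimizes $|x_i-A|^p+\lambda(A)^p$. Summing along a cycle gives
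\[
\sum_i|x_i-T(x_i)|^p\le\sum_i|x_i-T(x_{i+1})|^p .
\]
Taking $p$-th roots and letting $p\to\infty$ shows that $T$ is $\infty$-cyclically monotone, so $T=T_\infty$.

Finally, let $\nu'$ and $T_\infty'$ be obtained from $\nu$ and $T_\infty$ by the reflection $e_1\mapsto-e_1$, which preserves $\mu$. One passes from $\nu$ to $\nu'$ by moving a mass $w$ from $A_0^+$ to $A_0^-$. Hence $W_\infty(\nu,\nu')\le\frac32\ell_0\le2^{-k}$. The mass of $U^+$ sent to $Z$ is $\frac12-(k+2)w$ for $T_\infty$ and $\frac12-(k+1)w$ for $T_\infty'$. So, on a set of measure at least $w$, we have $T_\infty'=Z$ and $T_\infty\in\{A_0^+,\dots,A_k^+\}$. These atoms lie on a line at distance $\frac3{10}\ell$ from $Z$. Therefore
\[
\|T_\infty-T_\infty'\|_{L^1(\mu)}\ge\tfrac3{10}\,\ell w\ge c_0k^{-2}.\qedhere
\]
\end{proof}

\begin{rem}
For $\beta=1$, the best exponent in case 1 of Theorem \ref{th:stab} lies between $1/(72d+85)$ and $2/(d+1)$. We have not determined it, nor whether the double logarithm in case 4 can be replaced by a single one. Both lower bounds concern stability, and they do not show that the rates in $p$ of Theorem \ref{th:rate} are optimal.
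\end{rem}

\end{document}
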